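\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\pf}{{\em Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Ga}{\Gamma}
\newcommand{\Cs}{{\cal C}}
\newcommand{\Xs}{{\cal X}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\Sw}{\'Swi\k{a}tkowski}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\begin{center}
\large
{\bf THE DIMENSION OF CONFIGURATION SPACES ON GRAPHS:\\
A SHARP THRESHOLD}
\normalsize
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The safe positions of $N$ vehicles on a network of tracks form the
configuration space of a graph. Ghrist showed that this space deformation
retracts to a complex of dimension at most $V$, the number of essential
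vertices. We decide, for every graph and every $N$, whether this bound can
be lowered. It can if and only if $N<2V-\rho$, where $\rho$ is the largest
number of disjoint subgraphs none of which is a union of three forests.
We also compute the dimension for all $N$ on cactus graphs, and we bound it
on every graph by $(N+\tau)/2$, where $\tau$ is the least number of vertices
meeting all cycles. On every graph the term $\tau$ is optimal up to an
absolute constant factor.
\end{abstract}

\section{Configuration Spaces of Guidepath Networks}

\subsection{Background}

Suppose that $N\geq1$ automated vehicles share a network of tracks $\Ga$.
Their collision-free positions make up the configuration space
\[
\Cs^N(\Ga):=\{(x_1,\ldots,x_N)\in\Ga^N : x_i\neq x_j \mbox{ for } i\neq j\}.
\]
A controller has to navigate this $N$-dimensional space, so one would like
to replace it by a deformation retract of the smallest possible dimension.
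Let $d(\Ga,N)$ denote the least dimension of a CW complex homotopy
equivalent to $\Cs^N(\Ga)$.

Throughout, $\Ga$ is a finite connected graph, possibly with loops and
multiple edges, whose vertices of valency two have been suppressed.
A vertex of valency at least three is {\em essential}. We write $V$ for the
number of essential vertices and assume $V\geq1$.

Ghrist \cite{Ghr} proved that $\Cs^N(\Ga)$ is aspherical and that
$d(\Ga,N)\leq V$. \Sw\ \cite{Sw} built a cubical model of dimension
$\min\{V,N\}$ and found free abelian subgroups of rank
$\min\{V,\fl{N/2}\}$ in the braid group. Farley and Sabalka \cite{FS}
used discrete Morse theory to obtain a bound involving the first Betti
number $\beta$ of $\Ga$. Together these results say that
\begin{equation}\label{eq_Known}
\min\left\{V,\fl{\frac N2}\right\}\ \leq\ d(\Ga,N)\ \leq\
\min\left\{V,\,N,\,\fl{\frac{N+\beta}2}\right\}.
\end{equation}
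This settles the case of trees and the range $N\geq2V$; see \cite{JS} for
recent applications in that range. We know of no better general bounds.
For a graph with $\beta\geq V$, they do not decide whether Ghrist's bound
is attained for any $N$ with $V\leq N<2V$.

\subsection{Dense Networks}

Three small examples suggest the answer. Two points can circle one another
at any essential vertex, and this accounts for the number $2V$. At a vertex
with a loop, one point is enough. On two vertices joined by four edges,
three points already carry a two-dimensional homology class \cite{CL,AK}.
In the last two cases one point has been saved.

Call a nonempty set $U$ of essential vertices {\em dense} if at least
$3|U|-2$ edges have both ends in $U$. A loop and a quadruple edge are the
cases $|U|=1$ and $|U|=2$. Put
\[
\rho(\Ga):=\mbox{the largest number of pairwise disjoint dense sets.}
\]
By a theorem of Nash-Williams \cite{NW}, a graph is a union of three
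forests exactly when every nonempty vertex set $U$ spans at most $3|U|-3$
edges. Thus $\rho$ is the number described in the abstract. Our main result,
Theorem~\ref{thm_Main}, is that for all $\Ga$ and $N$,
\[
d(\Ga,N)=V\quad\Longleftrightarrow\quad N\geq 2V-\rho(\Ga).
\]
Below this threshold we prove the following.
\begin{enumerate}
\item On a cactus there is an exact formula for $d(\Ga,N)$, valid for all
$N$ (Theorem~\ref{thm_Cactus}).
\item On a graph of maximum valency three and girth $g$, the lower bound
in (\ref{eq_Known}) is exact for $N\geq2(V-g+1)$, and this range is optimal
(Theorem~\ref{thm_Girth}).
\item On every graph, $\beta$ may be replaced in (\ref{eq_Known}) by the
least number $\tau\leq\beta$ of vertices meeting all cycles. Conversely,
$d(\Ga,N)=N$ whenever $N\leq\tau/65$ (Theorem~\ref{thm_Tau}).
\end{enumerate}
We do not obtain a formula for $d(\Ga,N)$ in all cases. Computing this
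number is NP-hard (Corollary~\ref{cor_NP}).

Our upper bounds come from deformation retractions of the unlabeled space
$\Cs^N(\Ga)/S_N$, which lift to $\Cs^N(\Ga)$. Our lower bounds come from
homology classes or from free abelian subgroups. By asphericity, the
statements about $d(\Ga,N)$ therefore hold equally for the unlabeled space
and for the cohomological dimensions of the pure and full braid groups.

\section{Configuration spaces of trees and cacti}

We work in \Sw's cube complex $K_N$ \cite{Sw}. Let $E$ be the edge set of
$\Ga$, let $H(v)$ be the set of half-edges at an essential vertex $v$, and
let $e(h)$ be the edge containing the half-edge $h$. A cell of $K_N$ is a
pair $(\sigma,T)$. The function $\sigma$ gives each essential vertex a
{\em state}
\[
\sigma(v)\in\{\emptyset,\bullet\}\cup H(v).
\]
The state $\emptyset$ means that $v$ is vacant and $\bullet$ that it is
occupied. The state $h$ means that a point is moving between $v$ and
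$e(h)$, and we then call $v$ {\em active}. The function
$T:E\to\zed_{\geq0}$ counts the points resting in the edges, and
\[
\sum_eT(e)+\#\{v:\sigma(v)\neq\emptyset\}=N .
\]
The cell is a cube with one coordinate for each active vertex. If
$\sigma(v)=h$, its two {\em facets at $v$} are obtained by changing
$\sigma(v)$ to $\bullet$, and by changing $\sigma(v)$ to $\emptyset$ and
$T$ to $T+e(h)$. The complex $K_N$ is a regular CW complex of dimension at
most $V$, and it is a deformation retract of $\Cs^N(\Ga)/S_N$ \cite{Sw}.

A {\em cycle of a graph} is an embedded circle $C$, and $|C|$ is the number
of essential vertices on it. The following lower bound is a standard
variant of \Sw's.

\begin{lemma}\label{lem_Tori}
If $C_1,\ldots,C_s$ are disjoint cycles of $\Ga$ and $0\leq s\leq N$, then
\begin{equation}\label{eq_Tori}
d(\Ga,N)\geq\min\left\{V-\sum_{i=1}^s(|C_i|-1),\ \fl{\frac{N+s}2}\right\}.
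\end{equation}
\end{lemma}
\pf
Write the right side as $s+y$. In a fine subdivision of $\Ga$, let $\Lambda$
be the disjoint union of the $C_i$, of $y$ tripods centered at other
essential vertices, and of $N-s-2y$ isolated vertices. Let $D^N(\Ga)$ be the
union of all products of $N$ pairwise disjoint closed cells. This cube
complex is nonpositively curved and homotopy equivalent to $\Cs^N(\Ga)$
\cite{Abr}. A cube lies in $D^N(\Lambda)$ as soon as its edges at one corner
do. Hence $D^N(\Lambda)$ is locally convex, and each of its components is
$\pi_1$-injective \cite[II.4.14]{BH}. Put two points on each tripod and one
on every other component of $\Lambda$. The resulting component of
$D^N(\Lambda)$ is a torus of dimension $s+y$. So the fundamental group of
the aspherical space $\Cs^N(\Ga)$ contains $\zed^{s+y}$.
\qed

For upper bounds we use discrete Morse theory \cite{For}. Call a set $L$ of
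cells {\em $k$-thin} if the facet relation on $L$ has an acyclic matching
whose unmatched cells have dimension at most $k$. Parts (a) and (b) below
are the usual collapsing and patchwork theorems \cite[Chapter 11]{Koz}.

\begin{lemma}\label{lem_Morse}
(a) If the set of all cells is $k$-thin, then $K_N$ collapses to a
subcomplex of dimension at most $k$.

(b) Suppose that $f:L\to\zed$ never decreases from a cell to a facet in $L$.
If every level set of $f$ is $k$-thin, so is $L$.

(c) Suppose that on $L$ the vertex $v$ has just two states, one active and
one not, and that taking the facet at $v$ is a bijection between the two
kinds of cells. Then $L$ is $k$-thin for every $k$.
\end{lemma}
\pf
For (a), keep only the pairs whose larger cell has dimension above $k$. The
cells now unmatched form a subcomplex of dimension at most $k$, and
acyclicity allows the pairs to be removed by elementary collapses. For (b),
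take the union of the matchings. The function $f$ is constant along any
closed gradient path, so there is none. For (c), use the bijection as the
matching. After going up from a cell to its partner, a gradient path can
only go down to a cell in which $v$ is active, and there it stops.
\qed

We say that we {\em split} $L$ when we pass to the level sets in (b). If a
subset of $L$ is closed under taking facets in $L$ and has the form in (c),
then we may split it off and {\em discard} it.

For a set $F$ of essential vertices, let $\Ga_F$ be the graph obtained by
cutting $\Ga$ at $F$, so that each half-edge at a vertex of $F$ ends in its
own leaf. A {\em block} of a loopless graph is a maximal connected subgraph
without a cut vertex. The incidence graph of blocks and vertices is a forest.

\begin{prop}\label{prop_Pieces}
Let $F$ contain every vertex that carries a loop. Suppose that no block of
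$\Ga_F$ has more than three edges at any vertex. Then splitting and
discarding reduce the cells of $K_N$ to nonempty sets on each of which
$\sigma$ is constant. For each such set, one can label some vertices
{\em cheap} and some other vertices, all vacant, {\em gaps}, so that:
\begin{enumerate}
\item[(i)] if $k$ vertices are active and $s$ of these are cheap, then
$N\geq2k-s$;
\item[(ii)] every cheap vertex $v\notin F$ lies on a cycle $C_v$ of $\Ga_F$
whose other vertices are gaps;
\item[(iii)] if $C_v$ and $C_w$ share a gap, they lie in the same block.
\end{enumerate}
\end{prop}
\pf
At each stage we consider one {\em piece}. In a piece, every essential
vertex is {\em new}, {\em open} or {\em closed}. Every edge $e$ is
{\em free} or {\em frozen} and has a {\em reserve} $r(e)\geq0$. The piece
consists of all cells satisfying these conditions:
\begin{itemize}
\item $T(e)\geq r(e)$ for every edge $e$.
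\item A closed vertex has a prescribed state. An open vertex $v$ has a
distinguished half-edge $a_v$, and $\sigma(v)\notin\{\bullet,a_v\}$.
\item On a frozen edge $e$, the value $T(e)$ is prescribed. As a variant,
$e$ may be frozen {\em on behalf of} an open end $v$. Then the prescribed
value is $T(e)+[\sigma(v)=h]$, where $h$ is the half-edge of $e$ at $v$ and
the bracket is $1$ or $0$ as the equality holds or fails.
\end{itemize}
A half-edge $h$ at $v$ is {\em blocked} if $e(h)$ is frozen, but not on
behalf of $v$. In that case the facet at $v$ which adds $e(h)$ to $T$ lies
outside the piece. Initially all vertices are new, all edges are free, and
all reserves are zero. We ignore empty pieces. There are four operations.

{\em Freezing a free edge.} Split by $T(e)$, or by $T(e)+[\sigma(v)=h]$ for
an open end $v$. The latter function does not decrease on facets within the
piece, because the state $\bullet$ is excluded at $v$.

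{\em Opening a new vertex $v$ along a blocked half-edge $a_v$.} Discard the
cells with $\sigma(v)\in\{\bullet,a_v\}$.

{\em Closing $v$ cheaply.} Split by the state of $v$, numbering the active
states first, and label $v$ cheap. Whenever a vertex is closed, the edges
frozen on its behalf become frozen in the ordinary sense.

{\em Closing $v$ carefully.} This applies to an open vertex without loops
which has $a_v$ as its only blocked half-edge and has at most two free edges.
For any half-edge $h\neq a_v$ at $v$, we may discard
\[
X_h:=\{\sigma(v)=h\}\ \cup\ \{\sigma(v)=\emptyset,\ T(e(h))>r(e(h))\}.
\]
Suppose first that some $e(h)$ is frozen on behalf of $v$ at a value
exceeding its reserve. Discard $X_h$. In the remaining cells $v$ is active
and $T(e(h))>r(e(h))$. Split by the state of $v$ and raise $r(e(h))$ by one.

Otherwise $v$ can be active only along its free edges. Suppose that there
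are two, with half-edges $b$ and $m$. Discard $X_b$, and split according to
whether $T(e(b))>r(e(b))$. Where this holds we have $\sigma(v)=m$, and we
raise $r(e(b))$ by one. Where it fails, discard $X_m$. In the cells that are
left, $v$ is vacant and $T$ equals the reserve on both edges. Declare both
edges frozen and label $v$ a gap. With one free edge, discarding $X_b$
leaves only the gap. With none, $v$ is already vacant and is labeled a gap.

Thus a careful closing has two kinds of outcome. Either $v$ is active, one
reserve goes up, and no edge is newly frozen; or $v$ is a gap and its free
edges become frozen. Once all vertices are closed, we have
$N\geq k+\sum_e r(e)\geq k+(k-s)$. This is (i).

It remains to choose the order of the operations. To {\em visit} a new
vertex $v$ along a blocked half-edge $a$ means the following.
\begin{enumerate}
\item Open $v$ with $a_v=a$.
\item Take in turn the edges at $v$ outside the block of $e(a)$ in $\Ga_F$.
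If the edge is still free, freeze it on behalf of $v$, and then visit its
other end along it if that end is new.
\item If $v$ now has a blocked half-edge other than $a$, close $v$ cheaply.
Otherwise close it carefully. If it becomes a gap, take in turn the edges
just frozen, and visit the other end along each if that end is still new.
\end{enumerate}
Begin by closing the vertices of $F$ cheaply. Then repeat the following main
step while a new vertex remains: freeze an edge at such a vertex, and visit
in turn those of its ends that are still new. After each main step, no
vertex is open and no frozen edge has a new end.

An edge frozen in a main step or in step 2 starts a {\em run}. The run
consists of this initial edge and the visits then made to its ends, together
with, recursively, the edges frozen and the visits made in step 3 of its
visits. All edges of a run lie in one block. Their interiors, together with
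the gaps of the run, form a connected set at all times. When a run is
finished, none of its edges has a new end.

The unfinished runs are nested. Each but the first was started, in a
different block, by an open vertex visited in the preceding one. These
blocks and open vertices, followed by the vertex currently visited, form a
walk without backtracking in the incidence forest, and hence a path. Two
facts follow. When $v$ is opened, all frozen edges at $v$ belong to the run
that visits $v$. And during step 2 at $v$, further edges at $v$ are frozen
only in runs started by $v$.

Now let $v\notin F$ be cheap, with a blocked half-edge $h\neq a_v$. Either
$e(h)$ is in the same run as $e(a_v)$, or it is in a run started by $v$. In
the second case it is not the initial edge, which is frozen on behalf of
$v$. In both cases two edges at $v$ belong to one run. Connectedness gives a
cycle $C_v$ through $v$, in the block of that run, whose other vertices are
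gaps of that run. This proves (ii). Each gap belongs to only one run, which
proves (iii).
\qed

A {\em cactus} is a connected graph in which two distinct cycles have at
most one point in common.

\begin{thm}\label{thm_Cactus}
For every cactus $\Ga$ and every $N$,
\[
d(\Ga,N)=\max\ \min\left\{V-\sum_{i=1}^s(|C_i|-1),\ \fl{\frac{N+s}2}\right\},
\]
where the maximum is over all families of disjoint cycles $C_1,\ldots,C_s$
with $0\leq s\leq N$.
\end{thm}
\pf
Lemma~\ref{lem_Tori} gives one inequality. For the other, apply
Proposition~\ref{prop_Pieces} with $F$ the set of vertices carrying loops.
For $v\in F$ let $C_v$ be a loop at $v$. Consider a final piece with $k$
active vertices, $s$ of them cheap, so that $s\leq k\leq N$. Each $C_v$
contains just one cheap vertex, and a block of a cactus contains at most one
cycle. By (iii), the cycles of the $s$ cheap active vertices are therefore
disjoint. Their gaps are vacant, so $k\leq V-\sum(|C_v|-1)$, while
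$k\leq(N+s)/2$ by (i). Lemma~\ref{lem_Morse} finishes the proof.
\qed

\begin{thm}\label{thm_Girth}
Suppose that $\Ga$ is not a tree and that, loops aside, no block of $\Ga$
has more than three edges at a vertex. Let $g$ be the least value of $|C|$
over all cycles. Then $d(\Ga,N)=\min\{V,\fl{N/2}\}$ for all
$N\geq2(V-g+1)$. This formula fails for $N=2(V-g)+1$.
\end{thm}
\pf
Use the same $F$. In a final piece, either no active vertex is cheap and
$k\leq N/2$, or some cycle has only one active vertex and $k\leq V-g+1$.
In the stated range, both cases give $k\leq N/2$. Lemma~\ref{lem_Tori} with
$s=0$ gives equality. For $N=2(V-g)+1$, the same lemma applied to a shortest
cycle gives $d(\Ga,N)\geq V-g+1>N/2$.
\qed

\section{Configuration spaces of graphs}

On a general graph the tori of Lemma~\ref{lem_Tori} do not account for the
dimension. We first construct the classes that are missing in degree $V$,
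and then show that no further points can be saved.

A $V$-cell of $K_N$ is a pair $(h,T)$, where $h=(h_v)$ chooses a half-edge
at every essential vertex and $T$ has total $N-V$. Following \cite{ADK}, we
record $T$ as a monomial $x^T$ in the ring $R=\zed[x_e:e\in E]$. For a set
$U$ of essential vertices put
\[
M_U:=R\otimes\bigotimes_{v\in U}\zed^{H(v)} .
\]
For $v\in U$, let $\partial_v^{\bullet}$ and $\partial_v^{\emptyset}$ be the
$R$-linear maps $M_U\to M_{U-\{v\}}$ which replace the factor $h_v$ by $1$
and by $x_{e(h_v)}$ respectively. Call an element of $M_U$ {\em balanced}
if all of these maps kill it. When $U$ consists of all essential vertices,
the balanced elements of polynomial degree $N-V$ are exactly the cellular
$V$-cycles of $K_N$.

\begin{lemma}\label{lem_Class}
If $U$ is a minimal dense set, then $M_U$ contains a nonzero balanced
element which is homogeneous of degree $|U|-1$.
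\end{lemma}
\pf
Put $n=|U|$. If $n=1$, take the difference of the two half-edges of a loop.
Let $n\geq2$. By minimality, every nonempty proper subset $U'$ spans at most
$3|U'|-3$ edges. In particular there are no loops at $U$. Fix a set $E'$ of
exactly $3n-2$ edges with both ends in $U$.

A {\em decomposition} is a triple $(h,T,S)$ in which $h$ chooses a half-edge
at each vertex of $U$, the sets $T$ and $S$ are spanning trees on $U$, and
$E'$ is the disjoint union of $T$, $S$ and the $n$ distinct edges $e(h_v)$.
Decompositions exist. Indeed, for any $e_0\in E'$, Nash-Williams' theorem
divides the $3n-3$ other edges into three forests, which must all be
spanning trees. Call two of them $T$ and $S$, and root the third at an end
of $e_0$. Give $e_0$ to the root, and give every other vertex its edge
toward the root.

Order $U$, and order and orient $E'$. Let $\epsilon(h_v)=\pm1$ be the entry
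of the incidence matrix at $(v,e(h_v))$. Delete one fixed row of this
matrix. For a spanning tree $T$ whose edges are listed in some order, let
$\det T=\pm1$ be the corresponding minor. Define
\[
c(h,T,S):=\mathrm{sgn}\big((e(h_v))_{v\in U},T,S\big)\cdot\det T\cdot\det S
\cdot\prod_{v\in U}\epsilon(h_v),
\]
where the first factor is the sign of the indicated listing of $E'$. This
number does not depend on how $T$ and $S$ are listed. Put
\[
z_U:=\sum_{(h,T,S)}c(h,T,S)\;x^T\bigotimes_{v\in U}h_v .
\]
The pair $(h,T)$ determines $S$, so no terms cancel and $z_U\neq0$.

Fix $v\in U$ and a decomposition, and put $e=e(h_v)$. The unique cycle of
$T+e$ has exactly one other edge $f$ at $v$. Let $h'_v$ be its half-edge
there. Replacing $h_v$ by $h'_v$ and $T$ by $T+e-f$ is an involution on
decompositions, without fixed points. List $e$ in the place of $f$. The
linear relation among the columns of the cycle shows that $\det T$ is
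multiplied by $\epsilon(h_v)\epsilon(h'_v)$. The product of the $\epsilon$'s
is multiplied by the same number, and the listing of $E'$ changes by a
transposition. So the involution reverses the sign of $c$. It preserves
$x^Tx_{e(h_v)}$ and all $h_u$ with $u\neq v$, whence
$\partial_v^{\emptyset}z_U=0$. The same exchange performed with $S$ reverses
$c$ and preserves $x^T$, whence $\partial_v^{\bullet}z_U=0$.
\qed

For $|U|=2$ this is the theta class of \cite{CL,AK}. A different
generalization of that class, on complete bipartite graphs, was announced in
\cite{AK} and is studied in \cite{An}.

For the converse, call a nonempty set $\Xs$ of $V$-cells a {\em core} if
every facet of a member is a facet of another member. If there is no core,
the $V$-cells can be removed one at a time through free facets, and $K_N$
collapses to a complex of dimension less than $V$.

Fix a core $\Xs$. By the description of the facets, for every
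$(h,T)\in\Xs$ and every essential vertex $v$, at least one {\em move at $v$}
of each of the following types leads to another member of $\Xs$:
\begin{enumerate}
\item[(A)] replace $h_v$ by some $h'_v\neq h_v$ and keep $T$;
\item[(B)] replace $h_v$ by some $h'_v\neq h_v$ and $T$ by
$T+e(h_v)-e(h'_v)$.
\end{enumerate}
Moves are always taken within $\Xs$. Write $[c]_U$ for the set of cells
reachable from $c\in\Xs$ by moves at vertices of $U$. An edge is
{\em inside} $U$ if both of its ends are in $U$. Call the pair $(c,U)$
{\em confined} if, in every cell of $[c]_U$, all the edges $e(h_v)$ with
$v\in U$ are inside $U$.

We regard a function $G:E\to\zed_{\geq0}$ as a multigraph on the vertices of
$\Ga$, and write $G[U]$ for its restriction to the edges inside $U$.
A {\em tree component} of $G$ is a set of essential vertices which is the
vertex set of a component of $G$ that is a tree. Isolated essential vertices
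count. Every other component has at least as many edges as essential
vertices. Hence a multigraph with $j$ edges has at least $V-j$ tree
components. If all $j$ edges are inside $U$, it has at least $|U|-j$ tree
components contained in $U$.

\begin{lemma}\label{lem_Shrink}
Let $c\in\Xs$ and let $W$ be a set of essential vertices. Suppose that a
multigraph $G(c')$ is assigned to each $c'\in[c]_W$. Suppose that, at
vertices $v\in W$, the moves of one type leave $G$ unchanged and the moves
of the other type add $e(h_v)-e(h'_v)$ to it. If $U_0\subset W$ is a tree
component of $G(c)$, then there are $c'\in[c]_W$ and a tree component
$U\subset U_0$ of $G(c')$ such that $(c',U)$ is confined.
\end{lemma}
\pf
Among the pairs in which $c'\in[c]_W$ and $U\subset U_0$ is a tree component
of $G(c')$, choose one with $|U|$ least. Let $v\in U$, and suppose that
$e=e(h_v)$ is not inside $U$. Make a move at $v$ of the type that changes
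$G$. Since $e$ is not a loop, $f=e(h'_v)$ differs from $e$. Since $G$ stays
nonnegative, $f$ is an edge of the tree. The part of the tree which $f$
separates from $v$ does not meet $e$, so after the move it is a smaller tree
component. This is a contradiction.

Thus $e(h_v)$ is inside $U$ for all $v\in U$. After any move at a vertex of
$U$, exactly $|U|-1$ edges of $G$ still meet $U$, and all of them are inside
$U$. So $U$ contains a tree component, which by minimality is $U$ itself.
The new cell and $U$ again form a minimal pair, and the lemma follows by
induction on the number of moves.
\qed

We apply this first to the edges which hold points, and then to the edges
which do not.

\begin{lemma}\label{lem_Dense}
Let $c=(h,T)\in\Xs$ and let $U_0$ be a tree component of $T$. Then there are
a dense set $U\subset U_0$ and a cell $(h',T')\in[c]_{U_0}$ such that
$T'[U]$ connects $U$.
\end{lemma}
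\pf
Call a confined pair $(c',U)$ a {\em candidate} if $c'\in[c]_{U_0}$,
$\emptyset\neq U\subset U_0$, and $c'$ has at most $|U|-1$ points resting on
edges inside $U$. Candidates exist by Lemma~\ref{lem_Shrink} with $G=T$ and
$W=U_0$. Choose one with $|U|$ least. A move of type (B) at $U$ trades one
edge inside $U$ for another, so every cell of $[c']_U$ forms a candidate
with $U$. From now on $(h,T)$ denotes an arbitrary cell of $[c']_U$.

The multigraph $T[U]$ has a tree component in $U$. Lemma~\ref{lem_Shrink},
with $W=U$ and $G=T[U]$, produces a candidate within that component. By
minimality, $T[U]$ is therefore a spanning tree of $U$, for every cell of
$[c']_U$.

If some $v\in U$ carries a loop, then $\{v\}$ is the required dense set.
Assume that none does. For $v\in U$ the edge $e(h_v)$ is not in $T$, since
otherwise a move (B) at $v$ would double an edge of the tree $T[U]$. The
edges $e(h_v)$ with $v\in U$ are also distinct. For if $e(h_u)=e(h_v)$ with
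$u\neq v$, a move (B) at $v$ would put $e(h_u)$ into $T$. Writing $E[U]$ for
the set of all edges inside $U$, we conclude that
\[
S:=E[U]-T[U]-\sum_{v\in U}e(h_v)
\]
is nonnegative. It has $|E[U]|-2|U|+1$ edges. Moves of type (B) at $U$ leave
$S$ unchanged, and moves of type (A) add $e(h_v)-e(h'_v)$ to it.

Suppose that $U$ is not dense. Then $S$ has at most $|U|-2$ edges, so it has
a tree component properly contained in $U$. Lemma~\ref{lem_Shrink}, with
$W=U$ and $G=S$, gives a confined pair $(c'',U')$ with $c''\in[c']_U$ and
$\emptyset\neq U'\subsetneq U$. In the cell $c''$, the multigraph $T[U']$ is
part of a tree, so it has at most $|U'|-1$ edges. Hence $(c'',U')$ is a
smaller candidate, a contradiction.
\qed

\begin{thm}\label{thm_Main}
Let $\Ga$ be a finite connected graph with $V\geq1$ essential vertices.
\begin{enumerate}
\item If $N\geq2V-\rho(\Ga)$, then $H_V(\Cs^N(\Ga);\zed)\neq0$, and so
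$d(\Ga,N)=V$.
\item If $N<2V-\rho(\Ga)$, then $\Cs^N(\Ga)$ deformation retracts to a
complex of dimension at most $V-1$.
\end{enumerate}
\end{thm}
\pf
Choose $\rho$ disjoint minimal dense sets $U_i$, with the elements $z_{U_i}$
of Lemma~\ref{lem_Class}. At every other essential vertex $v$, choose three
half-edges $h_1,h_2,h_3$ and put
\[
z_v:=\sum_{i\in\zed/3}\big(x_{e(h_{i+1})}-x_{e(h_{i+2})}\big)\,h_i .
\]
This element is balanced of degree one. It is nonzero because three
half-edges cannot lie on one edge. The tensor product over $R$ of all the
$z_{U_i}$ and $z_v$ is balanced of degree $V-\rho$. It is nonzero because
the modules are free and $R$ is a domain. Multiplying by a monomial gives a
nonzero $V$-cycle of $K_N$ for every $N\geq2V-\rho$. Replacing each cell by
the sum of its lifts gives a nonzero $V$-cycle in the labeled cover of
$K_N$. That cover has no cells of higher dimension, and the first assertion
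follows.

For the second, it suffices to show that a core $\Xs$ forces
$\rho\geq2V-N$. Suppose that we have disjoint dense sets $U_1,\ldots,U_j$
and a cell $(h,T)\in\Xs$ in which $T[U_i]$ connects $U_i$ for each $i$. For
$j=0$ any cell will do. The multigraph $T$ has $N-V$ edges, hence at least
$2V-N$ tree components, and each $U_i$ meets only one component. If
$j<2V-N$, some tree component $U_0$ therefore misses all the $U_i$.
Lemma~\ref{lem_Dense} gives a dense set $U_{j+1}\subset U_0$ and a new cell
in which $T[U_{j+1}]$ connects it. The moves used are at vertices of $U_0$,
so they do not change $T[U_i]$ for $1\leq i\leq j$. We may continue in this
way until $j\geq2V-N$.
\qed

\begin{cor}\label{cor_NP}
Given $\Ga$ and $N$, it is NP-complete to decide whether $d(\Ga,N)=V$.
\end{cor}
\pf
A list of at least $2V-N$ disjoint dense sets is a certificate. For
hardness, recall that it is NP-complete to decide whether the $3k$ vertices
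of a simple graph $G$ can be partitioned into triangles \cite{GJ}. After
joining components by bridges, we may assume that $G$ is connected. Form
$\Ga$ by tripling every edge. A set $U$ is dense in $\Ga$ exactly when it
spans at least $|U|$ edges of $G$. So $\rho(\Ga)$ is the largest number of
disjoint cycles of $G$, and the partition exists if and only if
$d(\Ga,5k)=3k$.
\qed

We turn to small $N$. Recall that $\tau$ is the least number of vertices
meeting every cycle of $\Ga$. It is unchanged by subdivision, and the
vertices may be taken essential.

\begin{thm}\label{thm_Tau}
For every $\Ga$ and $N$ we have $d(\Ga,N)\leq\fl{(N+\tau)/2}$. In particular
$d(\Ga,N)<N$ for $N>\tau$. Conversely, $d(\Ga,N)=N$ for $N\leq\tau/65$.
\end{thm}
\pf
Apply Proposition~\ref{prop_Pieces} to a set $F$ of $\tau$ vertices meeting
all cycles. Since $\Ga_F$ is a forest, only the vertices of $F$ are cheap.
The upper bound follows from (i) and Lemma~\ref{lem_Morse}.

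For the converse, let $\tau\geq65N$. Since $\dim K_N\leq N$, it suffices to
find an $N$-cycle in $\Cs^N(\Ga)$ which is nonzero in
$H_N(\Ga^N;\mathbb{Q})$. If $\Ga$ has $N$ disjoint cycles, take their
product. Assume that it does not.

The next step comes from Simonovits' proof of the Erd\H{o}s--P\'osa theorem;
see \cite[\S2.3]{Die}. Subdivide $\Ga$ to make it simple. Let $\Lambda$ be a
maximal subgraph with all valencies two or three, and let $u$ be the number
of its trivalent vertices. By maximality, every cycle meets $\Lambda$, and no
path with interior outside $\Lambda$ joins two distinct bivalent vertices of
$\Lambda$. So a cycle which avoids the trivalent vertices is either a
component of $\Lambda$ or meets $\Lambda$ in a single vertex $y$. Choose one
cycle $C_y$ for each such $y$. These cycles are disjoint, since two that met
would contain a forbidden path. Add the circle components of $\Lambda$ which
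contain no such $y$. We obtain a disjoint family, which has fewer than $N$
members. The trivalent vertices, the vertices $y$, and one vertex from each
added component together meet all cycles. Hence $\tau<u+N$, and $u>64N$.

Delete the circle components of $\Lambda$, and let $Z$ be the space of
rational $1$-cycles of what is left. Its dimension $b$ is at least $u/2$.
Each oriented edge defines a linear functional on $Z$. The three at a
trivalent vertex $v$ span a space $L_v$ of dimension at most two. Up to sign
the functional is constant along a chain of bivalent vertices, so two edges
which meet or coincide have their functionals in a common $L_v$. Choose
bases of the spaces $L_v\otimes L_v$. This gives $q\leq4u$ functionals on
$Z\otimes Z$.

Let $W_k\subset Z^{\otimes k}$ consist of the tensors killed by each of these
functionals in each pair of factors. An element of $W_N$ is a cellular
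$N$-cycle of $\Ga^N$ supported on products of pairwise disjoint closed
edges, so it lies in $\Cs^N(\Ga)$. It remains to show that $W_N\neq0$. We
use a dimension count of Golod--Shafarevich type; compare the local lemma
for subspaces in \cite{AKS}.

Put $w_k=\dim W_k$, so that $w_0=1$ and $w_1=b$. The space $W_k$ is the
common kernel of $(k-1)q$ contractions $W_{k-1}\otimes Z\to W_{k-2}$. Hence
\[
w_k\geq b\,w_{k-1}-(k-1)q\,w_{k-2}.
\]
For $k\leq N$ we have $(k-1)q\leq u^2/16\leq b^2/4$. So
$w_{k-1}\geq(b/2)w_{k-2}$ implies $w_k\geq(b/2)w_{k-1}$, and $w_N>0$ by
induction.
\qed

The exact dimension of a general graph between these two ranges remains
open. Suppose that $\Ga$ is not a tree. Let $w$ be the least number of
contractions, each of an edge joining two distinct essential vertices, which
produces a graph with a dense set. Contracting a shortest cycle to a loop
shows that $w\leq g-1$.

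\begin{conj}
For all $N\geq2(V-w)$, one has $d(\Ga,N)=\min\{V,\fl{N/2}\}$.
\end{conj}

Theorem~\ref{thm_Main} and (\ref{eq_Known}) prove this when $w\leq1$.
Theorem~\ref{thm_Girth} proves it for all graphs whose blocks have maximum
valency three.

\section{Examples}

{\sc example 1:} In a simple planar graph, $n\geq3$ vertices span at most
$3n-6$ edges, and no set of one or two vertices is dense. So $\rho=0$ for a
planar network with no loops and no parallel tracks between junctions. On
such a network Ghrist's bound is attained exactly when $N\geq2V$.

\medskip

{\sc example 2:} In the complete graph on $n\geq4$ vertices, a set of $k$
vertices is dense when $\binom k2\geq3k-2$, that is, when $k\geq7$. The
dimension is therefore $n$ exactly when $N\geq2n-\fl{n/7}$. The graph on six
vertices needs twelve points, and the graph on seven vertices needs only
thirteen.

\medskip

{\sc example 3:} Take a polygon with $n\geq3$ vertices, double two of its
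sides, and triple the others. This planar graph has $3n-2$ edges, and its
only dense set is the whole vertex set. Hence $d(\Ga,2n-1)=n$. There is no
loop and no quadruple edge, and the right side of (\ref{eq_Tori}) is at most
$n-1$. So the formula of Theorem~\ref{thm_Cactus} does not extend to planar
graphs, and dense sets of every size are needed in Theorem~\ref{thm_Main}.

\medskip

{\sc example 4:} The wheel with $n\geq3$ spokes has $V=n+1$, $\beta=n$ and
$\tau=2$. For odd $N\leq2n-3$, Theorem~\ref{thm_Tau} and
Lemma~\ref{lem_Tori}, applied to one triangle, give $d(\Ga,N)=(N+1)/2$. For
$N\leq n$ the upper bound in (\ref{eq_Known}) is $N$.

\end{document}
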